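# A short converse for the Gaussian many-help-one problem on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oohama's main theorem on the many-help-one problem for tree-structured Gaussian sources, together with his tightness and sum-rate theorems. The proof turns an arbitrary code directly into a Gaussian test channel. We cap the Gaussian recursion at the values attained by the code, then lower the leaf parameters until no cap is exceeded. The argument works on every tree. It therefore also gives the stronger theorem of Tavildar, Viswanath and Wagner, and shows that the convex hull in that theorem can be dropped.

## 1. Previous results and what is new

Separate encoders observe i.i.d. copies of jointly Gaussian variables $X_0,\dots,X_L$. A decoder must reproduce $X_0$ with mean squared error $D$. Let $\mathcal R$ be the region of admissible rates.

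When the helpers $X_1,\dots,X_L$ are independent given $X_0$, the region was found by Oohama [3] and, in its CEO form, by Prabhakaran, Tse and Ramchandran [4]. In [1], Oohama treats helpers attached along a Gaussian Markov chain started at $X_0$. His main theorem [1, Theorem 2] is the chain of explicit bounds
$$\mathcal R^{\rm in}\subseteq\tilde{\mathcal R}^{\rm in}\subseteq\mathcal R\subseteq\hat{\mathcal R}^{\rm out}\subseteq\mathcal R^{\rm out},$$
which we define in Section 3. He shows that the bounds coincide under a monotonicity condition [1, Theorem 3], and that their sum rates always coincide [1, Theorem 5]. His converse uses two conditional entropy power inequalities and three coupled sequences of entropy powers. Two further inductions prove the matching statements.

The strongest previous result is due to Tavildar, Viswanath and Wagner [2]. For every Gauss–Markov tree, $\mathcal R$ is the closed convex hull of the Gaussian Berger–Tung region. Their proof has four stages:

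1. an outer bound for complete binary trees with positive noise variances;
2. a separate proof that this bound equals the convexified inner bound;
3. a continuity argument that allows zero noise variances;
4. an embedding of general trees into complete binary trees.

Alternative estimation-theoretic arguments exist for the CEO problem [6, 7, 8]. I know of no simpler proof for deeper trees.

**What is new.** Section 2 replaces these four stages by one inequality at each node and one minimality argument. It constructs no outer region and optimizes no weighted sum rate. Its conclusion, Theorem A, is that a *single* Gaussian test channel meets all the rate constraints. Section 3 deduces Oohama's three theorems. It also gives $\mathcal R=\mathcal R^{\rm in}$ without the monotonicity condition under which [1] proves that equality. Section 4, which is independent of the main proof, treats his two computational statements.

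The new step is the capping argument of Section 2.3. The node informations and the inequality in Lemma 1 come from [1, 2, 5]. We prove that inequality by the Fisher information method used for the CEO problem in [6, 8]. Lowering a last active parameter appears in [1] for a fixed decoding order. Lemma 2 is standard uncrossing for submodular functions, as in [9].

**Results quoted.** Besides the Gaussian maximum entropy bound, we use two classical facts.

* *Stam's inequality* [10]. If a random vector in $\mathbb R^n$ has finite variance, a smooth positive density $\rho$, and $J=\mathbb E|\nabla\log\rho|^2<\infty$, then its entropy is at least $\frac n2\log(2\pi e\,n/J)$. By Jensen's inequality the same holds for conditional entropy, with $J$ averaged over the conditioning variable.
* *Berger–Tung achievability* [11, 3], which is the inclusion $\tilde{\mathcal R}^{\rm in}\subseteq\mathcal R$. Both [1] and [2] also quote it.

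## 2. The converse on an arbitrary tree

Logarithms are natural. Write $\Lambda=\{1,\dots,L\}$, $S^c=\Lambda\setminus S$ and $R(S)=\sum_{i\in S}R_i$.

Take a finite rooted tree with root $0$ and leaf set $\Lambda$. Nodes that are not leaves are *internal*. The parent of $v$ is $v^-$, and $\sum_c$ runs over the children of $v$. Let
$$X_0=Z_0,\qquad X_v=X_{v^-}+Z_v,$$
where the $Z_v\sim N(0,s_v)$ are independent and $s_v>0$. Put $X_{0^-}=0$. Bold letters denote blocks of $n$ independent copies.

The *Gaussian test channel* with parameter $p\in[0,\infty)^L$ is $U_i=\sqrt{p_i}\,X_i+V_i$, where the $V_i$ are independent standard Gaussians, independent of the source.

> **Theorem A.** Let $R\in[0,\infty)^L$ and $t\ge0$. Suppose that for every $\delta>0$ there are a block length $n$ and finite-valued functions $W_i$ of $\mathbf X_i$, $i\in\Lambda$, with
> $$H(W_i)\le n(R_i+\delta),\qquad I(\mathbf X_0;W_\Lambda)\ge n(t-\delta).$$
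> Then some Gaussian test channel satisfies
> $$I(X_0;U_\Lambda)=t,\qquad I(X_S;U_S\mid U_{S^c})\le R(S)\quad\text{for all }S\subseteq\Lambda .$$

We use the increasing concave functions
$$\ell_v(x)=\tfrac12\log(1+s_vx),\qquad \phi_v(x)=\frac{x}{1+s_vx}\qquad(x\ge0).$$

### 2.1 Information at a node

Fix a code and a set $T\subseteq\Lambda$. Let $M_v$ be the tuple of messages $W_i$ for which $i\in T$ lies in the subtree rooted at $v$. Define $\nu_v(T)\ge0$ by
$$n\,\ell_v(\nu_v(T))=I(\mathbf Z_v;M_v\mid \mathbf X_{v^-}).\tag{1}$$
This is nondecreasing in $T$. At a leaf, $\nu_i(T)=\nu_i(\Lambda)\mathbf 1[i\in T]$.

Expand $I(\mathbf X_\Lambda;W_T)=I((\mathbf Z_v)_v;W_T)$ by the chain rule, listing parents before children. The noises outside the subtree of $v$ are independent of $\mathbf Z_v$. They determine $\mathbf X_{v^-}$ and all messages outside that subtree, and they affect $M_v$ only through $\mathbf X_{v^-}$. So the term belonging to $v$ is (1), and
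$$H(W_T)=I(\mathbf X_\Lambda;W_T)=n\sum_v\ell_v(\nu_v(T)).\tag{2}$$

**Lemma 1.** *At every internal node, $\nu_v(T)\le\sum_c\phi_c(\nu_c(T))$.*

*Proof.* We omit $T$. For a child $c$, let $k_c(m|x)=\Pr(M_c=m\mid\mathbf X_v=x)$. This is the convolution of $\Pr(M_c=m\mid \mathbf X_c=\cdot\,)$ with the density of $\mathbf Z_c$. It is therefore smooth and positive for every $m$ of positive probability. Differentiating the Gaussian kernel gives
$$\xi_c:=\nabla_x\log k_c(M_c|\mathbf X_v)=\mathbb E[\mathbf Z_c\mid\mathbf X_v,M_c]/s_c .$$
The minimum mean squared error of $\mathbf Z_c$ given $(\mathbf X_v,M_c)$ is thus $ns_c-s_c^2\,\mathbb E|\xi_c|^2$. By (1) and the maximum entropy bound, this error is at least $ns_c/(1+s_c\nu_c)$. Hence
$$\mathbb E|\xi_c|^2\le n\,\phi_c(\nu_c).$$

Given $\mathbf X_{v^-}=x$ and $M_v=(m_c)_c$, the density of $\mathbf Z_v$ is proportional to $e^{-|z|^2/2s_v}\prod_ck_c(m_c|x+z)$. Its logarithmic gradient at $\mathbf Z_v$ is $-\mathbf Z_v/s_v+\sum_c\xi_c$. Given $(\mathbf X_{v^-},\mathbf Z_v)$, the $\xi_c$ are independent with mean zero. So the averaged Fisher information is $J=n/s_v+\sum_c\mathbb E|\xi_c|^2$. Stam's inequality now gives
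$$\ell_v(\nu_v)=\frac{h(\mathbf Z_v)-h(\mathbf Z_v\mid \mathbf X_{v^-},M_v)}n\le\frac12\log\frac{s_vJ}{n}\le\ell_v\Big(\sum_c\phi_c(\nu_c)\Big).\qquad\square$$

Gaussian test channels obey the same recursion with equality. Define
$$p_i(T)=p_i\mathbf 1[i\in T],\qquad p_v(T)=\sum_c\phi_c(p_c(T)),\qquad \Phi_p(T)=\sum_v\ell_v(p_v(T)).\tag{3}$$
A Gaussian observation of $X_c$ with precision (inverse noise variance) $x$ is an observation of its parent with precision $\phi_c(x)$. Precisions of conditionally independent observations add. So the $U_i$ with $i\in T$ in the subtree of $v$ observe $X_v$ with precision $p_v(T)$. The same chain rule gives $I(X_\Lambda;U_T)=\Phi_p(T)$, and
$$I(X_0;U_\Lambda)=\ell_0(p_0(\Lambda)),\qquad I(X_S;U_S\mid U_{S^c})=\Phi_p(\Lambda)-\Phi_p(S^c).\tag{4}$$

### 2.2 Tight constraints

A set function $\Phi$ is *submodular* if $\Phi(T)+\Phi(T')\ge\Phi(T\cup T')+\Phi(T\cap T')$. Equivalently, the gain from adding an element does not increase as the set grows.

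Nonnegative nondecreasing submodular functions are closed under sums. They are also closed under applying a nondecreasing concave $\psi\ge0$, because for $\Delta\ge0$ the increment $\psi(x+\Delta)-\psi(x)$ is nonincreasing in $x$ and nondecreasing in $\Delta$. In particular, $\Phi_p$ is submodular.

**Lemma 2.** *Let $\Phi$ be submodular, $C\in\mathbb R$ and $\delta>0$. Suppose that*
$$C-\Phi(T)\le R(T^c)+\delta(L^2-|T|^2)\quad\text{for all }T\subseteq\Lambda,\tag{5}$$
*and call $T$ tight if equality holds. Then every nonempty $A\subseteq\Lambda$ has an element $i$ such that every tight set containing $i$ contains $A$.*

*Proof.* The slack $e(T)\ge0$ in (5) satisfies
$$e(T)+e(T')\ge e(T\cup T')+e(T\cap T')+2\delta\,|T\setminus T'|\,|T'\setminus T|.$$
So any two tight sets are nested. The union of the tight sets that do not contain $A$ therefore misses some $i\in A$. $\square$

### 2.3 Proof of Theorem A

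Lemma 1 may be strict. A test channel that matches the code at the leaves can then carry too much information at internal nodes. We first discard this excess, and then show that it can be removed at the leaves.

**Capping.** Fix $\delta$ and a code. Replace $\nu_0(T)$ by $\min\{\nu_0(T),\ell_0^{-1}(t)\}$. This preserves monotonicity and Lemma 1, and does not increase $\ell_0(\nu_0(\Lambda))-\ell_0(\nu_0(T))$. Put $\kappa_v=\nu_v(\Lambda)$. Then $t-\delta\le\ell_0(\kappa_0)\le t$, and (2) gives
$$\sum_v\big[\ell_v(\kappa_v)-\ell_v(\nu_v(T))\big]\le\tfrac1nH(W_\Lambda\mid W_T)\le R(T^c)+\delta(L-|T|).\tag{6}$$

Define the capped version of (3) by
$$\bar p_i(T)=p_i\mathbf 1[i\in T],\qquad \bar p_v(T)=\min\Big\{\kappa_v,\sum_c\phi_c(\bar p_c(T))\Big\},\qquad\bar\Phi_p(T)=\sum_v\ell_v(\bar p_v(T)).$$
Since $\min\{\kappa_v,\cdot\}$ is nondecreasing and concave, $\bar\Phi_p$ is submodular.

Call $p\in\prod_{i\in\Lambda}[0,\kappa_i]$ *feasible* if $\bar p_0(\Lambda)=\kappa_0$ and
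$$\bar\Phi_p(\Lambda)-\bar\Phi_p(T)\le R(T^c)+\delta(L^2-|T|^2)\quad\text{for all }T.\tag{7}$$
For $p=(\kappa_i)_{i\in\Lambda}$, Lemma 1 and induction from the leaves give $\nu_v(T)\le\bar p_v(T)\le\kappa_v$, with equality throughout when $T=\Lambda$. This $p$ is feasible by (6). The feasible set is compact, so we may choose a feasible $p$ that minimizes $\sum_ip_i$.

**No cap is exceeded.** Suppose that some internal node $v$ has
$$\sum_c\phi_c(\bar p_c(\Lambda))>\kappa_v.\tag{8}$$
The set $A$ of leaves $j$ below $v$ with $p_j>0$ is then nonempty. Choose $i\in A$ by applying Lemma 2 to (7). Lower $p_i$ by an amount so small that (8) and all the non-tight constraints still hold. The value $\bar p_v(\Lambda)$ stays equal to $\kappa_v$, so $\bar p_0(\Lambda)$ is unchanged. Now let $T$ be tight.

* If $i\notin T$, then $\bar\Phi_p(T)$ is unchanged and $\bar\Phi_p(\Lambda)$ does not increase.
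* If $i\in T$, then $T\supseteq A$. Before and after the change, every node $u$ in the subtree of $v$ has $\bar p_u(T)=\bar p_u(\Lambda)$, and so contributes zero to the left side of (7). At $v$ both values remain $\kappa_v$, so nothing changes outside that subtree.

The new point is feasible, which contradicts minimality.

**Conclusion.** No cap is exceeded at $\Lambda$, and by monotonicity none is exceeded at any $T$. Thus $\bar\Phi_p=\Phi_p$ and $p_0(\Lambda)=\kappa_0$. The bound $\ell_i(p_i)\le\ell_i(\kappa_i)\le R_i+\delta$ lets us take a convergent subsequence of these vectors $p$ as $\delta\to0$. By (4) and (7), its limit is the required test channel. $\blacksquare$

**Zero variances.** An internal node $v\ne0$ with $s_v=0$ has $\phi_v(x)=x$ and $\ell_v=0$. Merging it into its parent changes neither the source nor $\Phi_p$. So (4) and Theorem A allow such nodes.

**General Gauss–Markov trees.** This remark is needed only to recover [2]. The recursion $X_v=\alpha_vX_{v^-}+Z_v$ reduces to ours by rescaling. If $\alpha_v=0$, the subtree of $v$ is independent of the rest and can be dropped, as can subtrees without encoders.

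An encoder at an internal node $v$ is a leaf $i$ attached to $v$ with $s_i=0$. For it, set $\nu_i(T)=\nu_v(\Lambda)\mathbf 1[i\in T]$. Lemma 1 at $v$ is trivial if $T$ contains such a leaf, and is proved as before otherwise. In the last step, $p_i$ is bounded because $\ell_v(p_i)\le R(\Lambda)+L\delta$. Taking $t=\frac12\log(s_0/D)$ gives the converse of [2], with no convex hull.

## 3. Oohama's theorems

### 3.1 Statement

Let $Y_0=X_0$ have variance $\sigma_0^2$. For $1\le l\le L$, obtain $Y_l$ from $Y_{l-1}$ by adding noise of variance $z_l\ge0$, where $z_L=0$. Obtain $X_l$ from $Y_l$ by adding noise of variance $\sigma_l^2>0$. The noises and $X_0$ are independent centered Gaussians. This is Oohama's TS condition.

A vector $(R_0,R)$ is *admissible* if, for every $\delta>0$ and all large $n$, there are encoders of $\mathbf X_0,\dots,\mathbf X_L$ with rates at most $R_i+\delta$ and a decoder for $\mathbf X_0$ with per-letter mean squared error at most $D+\delta$. Fix $R_0\ge0$ and regard every region as a set of vectors $R=(R_1,\dots,R_L)$. As throughout [1], assume
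$$t:=\tfrac12\log(\sigma_0^2/D)-R_0>0,$$
since otherwise no helper is needed.

For $r\in[0,\infty)^L$ put $a_0=0$ and $a_l=(1-e^{-2r_l})/\sigma_l^2$. Define
$$f_L=a_L,\qquad f_l=a_l+\frac{f_{l+1}}{1+z_{l+1}f_{l+1}},\qquad F=\prod_{l=1}^{L-1}(1+z_lf_l),$$
$$g_0=\frac{e^{2t}-1}{\sigma_0^2},\qquad g_{l+1}=\frac{[g_l-a_l]^+}{1-z_{l+1}[g_l-a_l]^+},\qquad G=\prod_{l=1}^{L-1}(1+z_lg_l).$$
Let $B=\{r:f_0\ge g_0\}$ and $\partial B=\{r:f_0=g_0\}$. Note that $0\notin B$. The second recursion inverts the first. By induction, on $B$ it is well defined and $0\le g_l\le f_l$, with $g_l=f_l$ on $\partial B$.

Let $r_T$ be $r$ with its coordinates outside $T$ set to zero, and put
$$\Psi_r(T)=r(T)+\tfrac12\log\big[F(r_T)(1+\sigma_0^2f_0(r_T))\big],\qquad \Gamma(r)=t+r(\Lambda)+\tfrac12\log G(r),$$
$$K_S=\Psi_r(\Lambda)-\Psi_r(S^c),\qquad J_S=[\Gamma(r)-\Psi_r(S^c)]^+ .$$
The comparison of $g_l$ with $f_l$ shows that
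$$\Gamma(r)\le\Psi_r(\Lambda)\ \text{ on }B,\quad\text{with equality on }\partial B.\tag{9}$$

Each of the following regions consists of the vectors $R$ that satisfy the stated constraints for some $r\in B$.

| Region | Constraints, for all $S\subseteq\Lambda$ and $i\in\Lambda$ |
|---|---|
| $\mathcal R^{\rm in}$ | $R(S)\ge K_S$ |
| $\hat{\mathcal R}^{\rm out}$ | $R(S)\ge J_S$ and $R_i\ge r_i$ |
| $\mathcal R^{\rm out}$ | $R(S)\ge J_S$ |

For the Berger–Tung region, take Gaussian test channels $U_0,\dots,U_L$ of $X_0,\dots,X_L$ with $\operatorname{Var}(X_0\mid U_0,U_\Lambda)\le D$, and a permutation $\pi$ of $\Lambda$. Consider the vectors satisfying
$$R_0\ge I(X_0;U_0\mid U_\Lambda),\qquad R_{\pi(k)}\ge b^\pi_{\pi(k)}:=I(X_{\pi(k)};U_{\pi(k)}\mid U_{\pi(1)},\dots,U_{\pi(k-1)}).$$
Then $\tilde{\mathcal R}^{\rm in}$ is the slice at $R_0$ of the convex hull of all such vectors.

*Comparison with the notation of [1].* Oohama has an extra parameter $r_0\in[0,R_0]$. Raising it to $R_0$ lowers every $g_l$ and so weakens every constraint. We have therefore set $r_0=R_0$.

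His subset constraint for $\hat{\mathcal R}^{\rm out}$ then reads $R(S)\ge\max\{\Gamma-\Psi_r(S^c),\,r(S)-R_0\}$, which is equivalent to ours because $R_i\ge r_i$. His display prints $r(\Lambda)$ for the added term $r(S)$. This is a misprint: with $S=\emptyset$ and $R_0=0$ it would force $r=0\notin B$, and his Appendix B has $r(S)$.

> **Theorem B** (containing Theorems 2, 3 and 5 of [1]).
>
> 1. $\mathcal R^{\rm in}=\tilde{\mathcal R}^{\rm in}=\mathcal R\subseteq\hat{\mathcal R}^{\rm out}\subseteq\mathcal R^{\rm out}$.
> 2. All five regions have minimum sum rate
> $$t+\min_{r\in\partial B}\big[r(\Lambda)+\tfrac12\log F(r)\big]=\min_BJ_\Lambda=\min_BK_\Lambda,$$
> where a minimum over the empty set is $+\infty$.
> 3. All five regions coincide under the *MI condition*: $e^{2r_l}G$ is nondecreasing in $r_l$ on $B$, for each $l$.

Since $G$ does not involve $r_{L-1}$ or $r_L$, the MI condition is automatic for those two indices. In particular it always holds when $L=2$.

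### 3.2 Proof

Parametrize test channels by $r_i=\frac12\log(1+\sigma_i^2p_i)$, so that $\phi_i(p_i)=a_i$. Recursion (3) at the node $Y_l$ is then the recursion for $f_l$. Hence $p_0(\Lambda)=f_0$ and $\Phi_p=\Psi_r$, and (4) gives $K_S=I(X_S;U_S\mid U_{S^c})$.

**Part 1, converse.** For a code with messages $W_0,\dots,W_L$, the maximum entropy bound gives
$$I(\mathbf X_0;W_\Lambda)\ge I(\mathbf X_0;W_0,W_\Lambda)-H(W_0)\ge\frac n2\log\frac{\sigma_0^2}{D+\delta}-n(R_0+\delta).$$
So Theorem A applies to every $R\in\mathcal R$. It yields $r\in\partial B$ with $R(S)\ge K_S$ for all $S$. We have $K_{\{i\}}\ge r_i$ because $F$ and $f_0$ are nondecreasing, and $K_S=J_S$ by (9). Thus $R$ lies in both $\mathcal R^{\rm in}$ and $\hat{\mathcal R}^{\rm out}$. The inclusion $\hat{\mathcal R}^{\rm out}\subseteq\mathcal R^{\rm out}$ is immediate.

**Part 1, achievability.** By the Berger–Tung theorem it remains to show $\mathcal R^{\rm in}\subseteq\tilde{\mathcal R}^{\rm in}$. Let $r\in B$ witness $R\in\mathcal R^{\rm in}$. Then
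$$d:=\operatorname{Var}(X_0\mid U_\Lambda)=\frac{\sigma_0^2}{1+\sigma_0^2f_0}\le De^{2R_0}.$$
Let $U_0$ observe $X_0$ with precision $(e^{2R_0}-1)/d$. Then $I(X_0;U_0\mid U_\Lambda)=R_0$, and the resulting error is $de^{-2R_0}\le D$.

We finish with the usual greedy argument [9]. Given weights $\mu\ge0$, choose $\pi$ with $\mu_{\pi(1)}\le\dots\le\mu_{\pi(L)}$. Then $\mu$ is a nonnegative combination of the indicators of the sets $S_k=\{\pi(k),\dots,\pi(L)\}$. The chain rule gives $b^\pi(S_k)=K_{S_k}\le R(S_k)$, so $\mu\cdot b^\pi\le\mu\cdot R$. By separation, $R$ dominates a convex combination of the $b^\pi$, as required.

**Part 2.** Every $R\in\mathcal R^{\rm out}$ has $R(\Lambda)\ge J_\Lambda=\Gamma(r)$ for some $r\in B$. Lower $r_L$ to zero, then $r_{L-1}$, and so on, stopping on reaching $\partial B$. While $r_l$ is being lowered, $g_k$ does not involve $r_l$ for $k\le l$, and $0\le g_k\le f_k=0$ for $k>l$. So $G$ stays constant and $\Gamma$ decreases. Therefore $\min_B\Gamma=\min_{\partial B}\Gamma$, and by (9) this also equals $\min_BK_\Lambda$.

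On $\partial B$ we have $\Gamma=K_\Lambda=t+r(\Lambda)+\frac12\log F$. This is the sum rate of the admissible vector $b^\pi$.

**Part 3.** The MI condition says that $\Gamma$ is nondecreasing in each coordinate on $B$. Let $r^*$ witness $R\in\mathcal R^{\rm out}$, and fix $\delta>0$. Minimize $r(\Lambda)$ over the nonempty compact set of $r\in B$ with $r\le r^*$ that satisfy (5) for $C=\Gamma(r)$ and $\Phi=\Psi_r$.

Suppose the minimizer has $f_0>g_0$. Apply Lemma 2 with $A=\{j:r_j>0\}$, and lower the resulting coordinate $r_i$ slightly. We stay in $B$, and the non-tight constraints persist.

* A tight constraint with $i\notin T$ persists because $\Gamma$ does not increase.
* A tight constraint with $i\in T$ persists because $T\supseteq A$, so $\Psi_r(T)=\Psi_r(\Lambda)\ge\Gamma(r)$ throughout.

This contradicts minimality. So the minimizer lies in $\partial B$, where $\Gamma(r)-\Psi_r(T)=K_{T^c}$. Letting $\delta\to0$ along a convergent subsequence gives $R\in\mathcal R^{\rm in}$. $\blacksquare$

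## 4. The two computational statements of [1]

### A sufficient condition for MI ([1, Proposition 1])

This is a condensed form of Oohama's computation. Let $f_k^*$ be the value of $f_k$ when $a_l=\sigma_l^{-2}$ for all $l\ge1$, and put $m_k=1+z_kf_k^*$. On $B$, as functions of $g_k-a_k$, the quantities $g_{k+1}$ and $\log(1+z_{k+1}g_{k+1})$ have Lipschitz constants at most $m_{k+1}^2$ and $z_{k+1}m_{k+1}$ respectively. Also $|da_l/dr_l|\le2/\sigma_l^2$. So $\frac12\log G$ has Lipschitz constant in $r_l$ at most
$$\frac1{\sigma_l^2}\sum_{k=l}^{L-2}z_{k+1}m_{k+1}\prod_{j=l+1}^km_j^2 .$$
The MI condition holds if this is at most $1$ for every $l\le L-2$.

### The recursive formula ([1, Theorem 7])

Let $R_0=0$ and $\epsilon_i=z_i/\sigma_i^2$. Assume $\tau_i=\sigma_i^2/\sigma_{i-1}^2\ge1$ for $i\ge2$. For fixed $l$, Oohama defines $R^{(l)}_{\rm sum}(D)$ as $\frac12\log(\sigma_0^2/D)$ plus the minimum of
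$$\zeta=\sum_{i=1}^lr_i+\frac12\sum_{i=1}^{l-1}\log(1+z_if_i)$$
over $r\in\partial B$ with $r_l>0$ and $r_i=0$ for $i>l$. For $l=L$, $\zeta$ is the objective in Theorem B(2).

Use his coordinates $\theta_i=\sigma_i^2f_i/(1+z_if_i)$. Put $c_l=1$ and $c_i=1+\theta_{i+1}/\tau_{i+1}$ for $i<l$. Then
$$u_i:=e^{-2r_i}=c_i-\frac{\theta_i}{1-\epsilon_i\theta_i},\qquad \zeta=-\frac12\sum_{i=1}^{l}\log u_i-\frac12\sum_{i=1}^{l-1}\log(1-\epsilon_i\theta_i).$$
The constraint $r\in\partial B$ becomes $D=\sigma_0^2\sigma_1^2/(\sigma_1^2+\sigma_0^2\theta_1)$.

His theorem states that, for each $\omega\in(0,1/(1+\epsilon_l))$, the following recursion gives a minimizer for the corresponding $D$:
$$\theta_l=\omega,\qquad\tau_i\Big(\frac{\theta_{i-1}}{1-\epsilon_{i-1}\theta_{i-1}}-1\Big)=\begin{cases}\omega+((1+\epsilon_l)\omega-1)(1-\epsilon_l\omega),&i=l\ge2,\\[2pt] 2\theta_i-c_i/(1+\epsilon_ic_i),&2\le i<l.\end{cases}\tag{10}$$
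The "$-1$" in the first case is missing from the statement in [1], but appears in its Appendix D.

*Proof.* Each $u_i$ is concave in $\theta$, so $\zeta$ is convex on the convex set where all $u_i>0$ and $\epsilon_i\theta_i<1$. It suffices to find a feasible point that is stationary in $\theta_2,\dots,\theta_l$. Stationarity in $\theta_i$ reads
$$\frac1{\tau_iu_{i-1}}=\frac1{u_i(1-\epsilon_i\theta_i)^2}+\mathbf 1[i<l]\,\frac{\epsilon_i}{1-\epsilon_i\theta_i}.\tag{11}$$
This says that $\tau_lu_{l-1}=u_l(1-\epsilon_l\omega)^2$, and that $\tau_iu_{i-1}=c_i/(1+\epsilon_ic_i)-\theta_i$ for $i<l$. The left side of (10) equals $\theta_i-\tau_iu_{i-1}$, so (11) is (10).

Now solve (11) downward from $i=l$. The conditions $0<u_i<1$, $\theta_i>0$ and $\epsilon_i\theta_i<1$ hold at $i=l$. If they hold at $i$, then (11) gives $0<u_{i-1}\le u_i/\tau_i<1$. Consequently
$$\frac{\theta_{i-1}}{1-\epsilon_{i-1}\theta_{i-1}}=c_{i-1}-u_{i-1}>0,$$
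so they hold at $i-1$. Thus $r_1,\dots,r_l$ are positive and the stationary point is feasible. $\square$
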